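\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Data}{\mathcal{D}_{\mathcal{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the risk of sample means in multi-armed bandits:\\ a proof without peeling or mixture martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample means computed from a multi-armed bandit (MAB) experiment are distorted by adaptive sampling, stopping, choosing and rewinding. Shin, Ramdas and Rinaldo proved that, for arms with exponential tails, these four effects together cost only an iterated logarithm of the sample size and the mutual information between the chosen arm and the data. We give a short, self-contained proof of their theorem, with a constant smaller by a factor of $e$. The iterated logarithm is usually obtained by splitting time into geometric epochs or by designing a mixture martingale. Here it comes from one application of the fundamental theorem of calculus in the sample size. The only other ingredients are the inequalities of Ville and Jensen. We also give a short proof of their effective sample size bound, and we correct their bound for arms with finite moments.
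\end{abstract}

\section{Introduction}

A bandit experiment lets the data influence almost every decision made about them. Past rewards determine which arm is pulled next (\emph{adaptive sampling}) and when the experiment ends (\emph{adaptive stopping}). Afterwards, they determine which arm is reported (\emph{adaptive choosing}), and sometimes the earlier moment at which that arm is examined (\emph{adaptive rewinding}). The textbook formulas for the risk of a sample mean allow for none of this.

Shin, Ramdas and Rinaldo \cite{SRR} handled the four effects at once. Their main result for arms with exponential tails, Theorem~5.7 in the numbering of the revised arXiv version, is the following. Let the chosen arm $\kappa$ have sample size $N\ge b\ge3$ and Bregman loss $D$ at the rewound time, and let $\Data$ be the data. Then
\begin{equation}\label{eq:source}
\E\left[\frac{N D}{\log\log N}\right]\le C_b\,\bigl[I(\kappa;\Data)+1.25\bigr],
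\qquad C_b:=4e\left(1+\frac1{\log\log b}\right).
\end{equation}
The purpose of this paper is to prove \eqref{eq:source} more simply. We first review the earlier work behind each part of the problem.

Sampling and stopping are classically handled by exponential supermartingales and Ville's inequality \cite{Ville}. In particular, the Chernoff bound for sample size $m$ is known to hold simultaneously for all sample sizes beyond $m$; see \cite{dlP} and \cite[Theorem~1]{Howard20}. This is the only concentration inequality that we need, and we prove it in a few lines.

Rewinding is the hard part, since it calls for a finite-time law of the iterated logarithm. There are two established routes. The first, peeling or stitching, cuts the sample sizes into geometric epochs, tunes a supermartingale to each epoch and takes a union bound \cite{DR,Garivier,Howard21}. It is the route taken in \cite{SRR} and in the later treatments \cite{SRR2,MR,WWR}. The second mixes the supermartingales over a prior and bounds the mixture from below \cite{Robbins}. It has concise versions for sub-Gaussian data \cite{Koolen,KPL}, which do not cover the general loss in \eqref{eq:source}. The closest work to ours is that of Kaufmann and Koolen \cite{KK}. For exponential families, they control essentially the process in our Lemma~\ref{lem:U} by dominating it with a mixture martingale built from a hierarchical prior. We bound the expected supremum of this process directly, by differentiating in the sample size. The step is in the spirit of the summation by parts behind the H\'ajek--R\'enyi--Chow inequality \cite{HR,Chow}, but we have not seen it used for this purpose.

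Choosing was treated through mutual information by Russo and Zou \cite{RZ}, and through other divergences by Jiao, Han and Weissman \cite{JHW}. Like \cite{SRR}, we use their change of measure, and we claim no novelty for that step.

Our contributions are as follows.
\begin{enumerate}
\item We prove \eqref{eq:source} in full generality, with $C_b/e$ in place of $C_b$ (Theorem~\ref{thm:main}). The entire proof occupies Appendices~\ref{app:chernoff}--\ref{app:main}. Changing two numbers in it gives the optimal leading constant (Proposition~\ref{prop:sharp}).
\item We give a short proof of the bound of \cite{SRR} for a fixed arm at a stopping time, again with smaller constants (Theorem~\ref{thm:fixed}).
\item We show that the finite-moment bound of \cite{SRR} cannot hold in terms of variances alone, as it is stated there (Example~\ref{ex:counter}). Our method proves a corrected version (Proposition~\ref{prop:moments}).
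\end{enumerate}

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:exp} treats exponential tails and Section~\ref{sec:mom} treats finite moments. Section~\ref{sec:summary} compares the proof with the existing ones, and Section~\ref{sec:disc} concludes. The proofs are collected in the appendices and use no result of \cite{SRR}.

\section{The stochastic MAB model}\label{sec:setup}

\subsection{Collecting the data}

There are $K$ arms with distributions $P_1,\dots,P_K$ and means $\mu_1,\dots,\mu_K$. At time $t$ an algorithm selects an arm $A_t$, using the past and an independent source of randomness $W$, and observes $Y_t$. Put $\F_t:=\sigma(W,A_1,Y_1,\dots,A_t,Y_t,A_{t+1})$. Given $\F_{t-1}$, the observation $Y_t$ has law $P_{A_t}$. The experiment ends at a finite stopping time $\T$ and returns
\[
\Data:=(W,A_1,Y_1,\dots,A_\T,Y_\T).
\]
We write $N_k(t)$ for the number of draws from arm $k$ up to time $t$ and, when $N_k(t)\ge1$, we write $\widehat\mu_k(t)$ for their average. A supremum over the empty set is taken to be $0$.

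\subsection{Selecting the target}

The analyst picks a random arm $\kappa$ and a random time $\tau\le\T$, and estimates $\mu_\kappa$ by $\widehat\mu_\kappa(\tau)$. Both choices may depend on all the data and on further randomness. In particular, $\tau$ need not be a stopping time.

For the arms with $w_k:=\P(\kappa=k)>0$, let $R_k:=\P(\kappa=k\mid\Data)/w_k$. Sums over $k$ run over these arms. Conditioning on the data shows that
\begin{equation}\label{eq:select}
\E V_\kappa=\sum_k w_k\,\E[R_kV_k]\qquad\text{for all nonnegative functions $V_k$ of $\Data$.}
\end{equation}
The mutual information is $I(\kappa;\Data)=\sum_kw_k\E[R_k\log R_k]=\E\log R_\kappa$. Here $R_\kappa>0$ almost surely, and $\log R_\kappa$ is integrable because $0\le R_k\le1/w_k$.

\section{Risk bounds under exponential tails}\label{sec:exp}

\subsection{Sub-\texorpdfstring{$\psi$}{psi} arms and the Bregman loss}

Let $\Lambda$ be an open interval containing $0$, and let $\psi:\Lambda\to[0,\infty)$ satisfy $\psi(0)=0$. In this section every arm is \emph{sub-$\psi$}, meaning that
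\[
\E_{Y\sim P_k}\,e^{\lambda(Y-\mu_k)}\le e^{\psi(\lambda)}\qquad\text{for all }\lambda\in\Lambda.
\]
The function $\psi$ may differ from arm to arm. The loss of arm $k$ at time $t$ is
\[
D_k(t):=\psi^*\bigl(\widehat\mu_k(t)-\mu_k\bigr),\qquad\text{where}\quad
\psi^*(x):=\sup_{\lambda\in\Lambda}\{\lambda x-\psi(\lambda)\}\ge0.
\]
This is the Bregman divergence $D_{\psi^*_{\mu_k}}(\widehat\mu_k(t),\mu_k)$ used in \cite{SRR}. Indeed, the generator $\psi^*_{\mu_k}(z)=\psi^*(z-\mu_k)$ attains its minimum value $0$ at $\mu_k$, so its tangent there vanishes. The loss equals $(\widehat\mu_k(t)-\mu_k)^2/(2\sigma^2)$ for $\sigma$-sub-Gaussian arms, and it is the Kullback--Leibler loss for exponential families. In \cite{SRR}, $\psi$ is also required to be smooth and strictly convex. We need neither property.

\subsection{The risk bound in the fully adaptive setting}

The following theorem contains \cite[Theorem~5.7]{SRR}.

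\begin{theorem}\label{thm:main}
Consider arbitrary sampling, stopping, choosing and rewinding rules such that $N_\kappa(\tau)\ge b$ almost surely, where $b\ge3$. Then
\begin{equation}\label{eq:main}
\E\left[\frac{N_\kappa(\tau)\,D_\kappa(\tau)}{\log\log N_\kappa(\tau)}\right]
\le 4+\frac{2\,[I(\kappa;\Data)+\log8]}{\log\log b}
\le\frac{C_b}{e}\,\bigl[I(\kappa;\Data)+1.25\bigr].
\end{equation}
\end{theorem}

The hypothesis in \cite{SRR} is that every arm has been drawn at least $b$ times by a deterministic time $t_0\le\tau$, which implies ours. The proof, given in Appendix~\ref{app:A}, starts from the known maximal form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
For every arm $k$ and all real $m,a>0$,
\[
\P\bigl(\exists\,t\le\T:\ N_k(t)\ge m,\ D_k(t)>a\bigr)\le2e^{-ma}.
\]
\end{lemma}

The threshold $a$ does not shrink with the sample size, and no iterated logarithm appears. The next lemma supplies it.

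\begin{lemma}\label{lem:U}
For every arm $k$, the random variable
\[
U_k:=\sup_{t\le\T:\;N_k(t)\ge3}\ \frac{\exp\{N_k(t)D_k(t)/2\}}{(\log N_k(t))^2}
\]
satisfies $\E U_k\le7$.
\end{lemma}

The numbers $1/2$ and $2$ in the definition of $U_k$ were chosen for easy arithmetic. Leaving them free shows that the argument loses nothing to first order.

\begin{proposition}\label{prop:sharp}
For every $\theta\in(0,1)$ and $\gamma>1$, the left side of \eqref{eq:main} is at most
\[
\frac\gamma\theta+\frac{I(\kappa;\Data)+\log c_{\theta,\gamma}}{\theta\log\log b},
\qquad c_{\theta,\gamma}:=\frac2{1-\theta}+\frac{2\theta}{(1-\theta)^2(\gamma-1)}.
\]
For fixed $K$, its supremum over all $\psi$, all sub-$\psi$ arms and all admissible rules tends to $1$ as $b\to\infty$.
\end{proposition}

\subsection{The risk bound for a fixed arm at a stopping time}

Fix an arm $k$. For $r\ge1$, its effective sample size of order $r$ is $n_r:=(\E[N_k(\T)^{-r}])^{-1/r}$. Theorem~5.3 of \cite{SRR} bounds $\E D_k(\T)$ by $2e\,[1+\log(n_1/b)]/n_1$ and, for each $r>1$, by $B_r/n_r$, where
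\[
B_r:=\inf_{q\in(1,r)}\frac{2^{q/r}}{e}\,\frac{r^2}{(r-q)(q-1)}.
\]
Both bounds follow from the next theorem, which is proved in Appendix~\ref{app:B}.

\begin{theorem}\label{thm:fixed}
If $N_k(\T)\ge b>0$ almost surely, then
\[
\E D_k(\T)\le\min\left\{\frac{2+3\log(n_1/b)}{n_1},\ \inf_{r>1}\frac{2^{-1/r}B_r}{n_r}\right\}.
\]
The first bound remains true when $\T$ is replaced throughout by any rewound time $\tau$.
\end{theorem}

\section{Risk bounds under finite moments}\label{sec:mom}

We now drop the sub-$\psi$ assumption. Let $p,q>1$ satisfy $1/p+1/q=1$, let $\sigma_k^2$ be the variance of arm $k$, and let $I_q:=\sum_kw_k\E|R_k-1|^q$ be the dependence measure of \cite{JHW}. For arms with finite moments of order $2(p+\epsilon)$, each drawn at least three times, Theorem~4.3 of \cite{SRR} asserts that
\begin{equation}\label{eq:claimed}
\E\left[\frac{N_\kappa(\tau)}{\log N_\kappa(\tau)}\bigl(\widehat\mu_\kappa(\tau)-\mu_\kappa\bigr)^2\right]
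\le C\,\E\sigma_\kappa^2+C'\bigl(\E\sigma_\kappa^{2p}\bigr)^{1/p}I_q^{1/q},
\end{equation}
with constants that depend only on $p$ and $\epsilon$. The next example shows that the higher moments must enter the bound.

\begin{example}\label{ex:counter}
Take $p=q=2$ and $K\ge3$. Let every arm take each of the values $\pm\sqrt K$ with probability $1/(2K)$, and the value $0$ otherwise. The arms are bounded, with mean $0$ and variance $1$. Draw each arm three times, stop, and let $\kappa$ maximize $|\widehat\mu_k|$.

A given arm yields exactly one nonzero observation with probability $(3/K)(1-1/K)^2\ge1/K$. Hence $\widehat\mu_\kappa^2\ge K/9$ with probability at least $1-1/e$, and the left side of \eqref{eq:claimed} grows at least linearly in $K$. On the other hand, $w_kR_k\le1$ and $\E R_k=1$ give $I_2=\sum_kw_k\E R_k^2-1\le K-1$. The right side is thus at most $C+C'\sqrt K$, and \eqref{eq:claimed} fails for large $K$.
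\end{example}

The bound becomes true when $\sigma_k^2$ is replaced by $\rho_k:=(\E_{Y\sim P_k}|Y-\mu_k|^{2p})^{1/p}$, and the extra $\epsilon$ is then unnecessary. The proof is in Appendix~\ref{app:C}.

\begin{proposition}\label{prop:moments}
Suppose that every $\rho_k$ is finite and that $N_\kappa(\tau)\ge3$ almost surely. Then the left side of \eqref{eq:claimed} is at most
\[
c_p\left[\E\rho_\kappa+(\E\rho_\kappa^p)^{1/p}I_q^{1/q}\right],
\]
where $c_p$ depends only on $p$.
\end{proposition}

\section{Summary of the proof technique}\label{sec:summary}

Suppose that an arm has loss $D$ at sample size $N$. For every $m\le N$, this loss is at most the largest loss seen at sample sizes $m$ or more. By Lemma~\ref{lem:chernoff}, $mD$ is therefore bounded by a variable $Z_m$ with tail at most $2e^{-z}$. Now write
\begin{equation}\label{eq:ftc}
e^{ND/2}=e^{3D/2}+\int_3^N\frac{mD}{2}\,e^{mD/2}\,\frac{\mathrm{d}m}{m}.
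\end{equation}
The loss enters the right side only through the products $mD$. Replacing them by $Z_m$ and dividing by $(\log N)^2$ leaves a bound that does not depend on the time. Its expectation is finite because $1/(m\log^2m)$ is integrable at infinity. Taking logarithms turns $(\log N)^2$ into the iterated logarithm.

\begin{table}[ht]
\centering\small
\caption{The steps needed to prove \eqref{eq:source} by each method.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.3cm}p{4.3cm}p{4.0cm}p{3.7cm}}
\toprule
 & Peeling \cite{Garivier,SRR,SRR2} & Mixtures \cite{Koolen,KK} & This paper\\
\midrule
Construction & Geometric epochs and summable weights & A prior on $\lambda$ & The weight $(\log N)^{-2}$\\
Link to the loss & Invert $\psi^*$ and find the dual $\lambda$, for each epoch and confidence level & Bound the mixture from below in terms of the loss & Nested half-lines\\
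All sample sizes & Round within epochs, then take a union bound & Ville's inequality for the mixture & Identity \eqref{eq:ftc}\\
Arms & Smooth, strictly convex $\psi$ & Sub-Gaussian or exponential family & Any $\psi\ge0$ with $\psi(0)=0$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} compares the methods. All three use Ville's inequality, and all three can finish with the same change of measure. The measure $\mathrm{d}m/(m\log^2m)$ is the continuous counterpart of the weights $j^{-2}$ used in peeling. The gain is that \eqref{eq:ftc} is exact: there is no grid to choose and no rounding error to control. Rounding within epochs is the origin of the factor $e$ in $C_b$.

\section{Discussion and future work}\label{sec:disc}

The proof of Lemma~\ref{lem:U} uses nothing about the loss except the conclusion of Lemma~\ref{lem:chernoff}. Theorem~\ref{thm:main} therefore holds for any nonnegative loss, computed from the data, that satisfies the same maximal inequality. Inequalities of a similar form follow from reverse submartingale arguments for many convex functionals of the empirical distribution \cite{MR}, so estimators other than the sample mean are a natural next target.

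Two limitations remain. Our proof of the second bound in Theorem~\ref{thm:fixed} uses optional stopping and does not cover rewound times. Under finite moments the exponential in \eqref{eq:ftc} becomes a power, so the method gives a logarithmic discount rather than an iterated-logarithmic one.

\appendix

\section{Proof of Theorem~\ref{thm:main} and related statements}\label{app:A}

We omit the subscript $k$ when only one arm is involved. Ville's inequality \cite{Ville} states that a nonnegative supermartingale with $L_0=1$ satisfies $\P(\exists t:L_t\ge u)\le1/u$ for every $u>0$.

\subsection{Proof of Lemma~\ref{lem:chernoff}}\label{app:chernoff}

Put $x(t):=\widehat\mu(t)-\mu$. For $\lambda\in\Lambda$, define
\[
L_t(\lambda):=\exp\bigl\{N(t)\,[\lambda x(t)-\psi(\lambda)]\bigr\},\qquad
H_\lambda:=\{x\in\mathbb{R}:\lambda x-\psi(\lambda)>a\},
\]
with $L_t(\lambda):=1$ while $N(t)=0$. Each draw $Y_t$ from the arm multiplies $L(\lambda)$ by $e^{\lambda(Y_t-\mu)-\psi(\lambda)}$, which has conditional mean at most $1$. Other draws leave it unchanged. Hence $L_{t\wedge\T}(\lambda)$ is a nonnegative supermartingale. If $N(t)\ge m$ and $x(t)\in H_\lambda$, then $L_t(\lambda)\ge e^{ma}$. By Ville's inequality, the set $H=H_\lambda$ therefore satisfies
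\begin{equation}\label{eq:halfline}
\P\bigl(\exists\,t\le\T:\ N(t)\ge m,\ x(t)\in H\bigr)\le e^{-ma}.
\end{equation}
The sets $H_\lambda$ with $\lambda>0$ are half-lines of the form $(h,\infty)$, so their union $H_+$ is the union of an increasing sequence of them. Thus \eqref{eq:halfline} holds for $H_+$, and likewise for $H_-:=\bigcup_{\lambda<0}H_\lambda$. Finally $H_0=\emptyset$, so $\{\psi^*>a\}=H_+\cup H_-$ by the definition of $\psi^*$. \qed

\subsection{Proof of Lemma~\ref{lem:U}}\label{app:U}

For real $m\ge3$, let $Z_m:=m\sup\{D(t):t\le\T,\ N(t)\ge m\}$. Lemma~\ref{lem:chernoff} says that $\P(Z_m>z)\le2e^{-z}$ for $z>0$. Applying the formula $\E f(Z)=f(0)+\int_0^\infty f'(z)\P(Z>z)\dd z$, we get
\begin{equation}\label{eq:moments}
\E\,e^{Z_m/2}\le1+\int_0^\infty e^{-z/2}\dd z=3,\qquad
\E\left[\frac{Z_m}2e^{Z_m/2}\right]\le\int_0^\infty\Bigl(1+\frac z2\Bigr)e^{-z/2}\dd z=4.
\end{equation}
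Take any $t\le\T$ with $N:=N(t)\ge3$, and put $D:=D(t)$, which is finite almost surely because $Z_3$ is. For $3\le m\le N$ we have $mD\le Z_m$ and $1\le\log m\le\log N$. By the fundamental theorem of calculus,
\begin{align*}
\frac{e^{ND/2}}{(\log N)^2}
&=\frac{e^{3D/2}}{(\log N)^2}+\int_3^N\frac{mD}2e^{mD/2}\,\frac{\mathrm{d}m}{m(\log N)^2}\\
&\le e^{Z_3/2}+\int_3^\infty\frac{Z_m}2e^{Z_m/2}\,\frac{\mathrm{d}m}{m(\log m)^2}.
\end{align*}
The last expression does not depend on $t$, so it bounds $U$. Taking expectations and using \eqref{eq:moments} gives
\[
\E U\le3+4\int_3^\infty\frac{\mathrm{d}m}{m(\log m)^2}=3+\frac4{\log3}\le7,
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The definition of $U_\kappa$ gives $N_\kappa(\tau)D_\kappa(\tau)\le4\log\log N_\kappa(\tau)+2\log(1+U_\kappa)$. Since $N_\kappa(\tau)\ge b\ge3$, it follows that
\[
\frac{N_\kappa(\tau)D_\kappa(\tau)}{\log\log N_\kappa(\tau)}\le4+\frac{2\log(1+U_\kappa)}{\log\log b}.
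\]
Each $U_k$ is a function of $\Data$, so \eqref{eq:select} and Lemma~\ref{lem:U} give $\E[(1+U_\kappa)/R_\kappa]\le\sum_kw_k\E[1+U_k]\le8$. By Jensen's inequality,
\[
\E\log(1+U_\kappa)=\E\log R_\kappa+\E\log\frac{1+U_\kappa}{R_\kappa}\le I(\kappa;\Data)+\log8.
\]
These two displays prove the first inequality in \eqref{eq:main}. The second holds because $2\log8<5$ and, writing $I$ for the mutual information, $(C_b/e)(I+1.25)=(4I+5)(1+1/\log\log b)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Define $U$ using $e^{\theta ND}/(\log N)^\gamma$ in place of $e^{ND/2}/(\log N)^2$. The three integrals in Appendix~\ref{app:U} become
\[
\E\,e^{\theta Z_m}\le1+\frac{2\theta}{1-\theta},\qquad
\E\bigl[\theta Z_me^{\theta Z_m}\bigr]\le\frac{2\theta}{(1-\theta)^2},\qquad
\int_3^\infty\frac{\mathrm{d}m}{m(\log m)^\gamma}\le\frac1{\gamma-1}.
\]
Hence $\E[1+U]\le c_{\theta,\gamma}$. Since $\theta ND\le\gamma\log\log N+\log(1+U)$, the argument of Appendix~\ref{app:main} gives the stated bound. As $I(\kappa;\Data)\le\log K$, letting $b\to\infty$ and then $\theta,\gamma\to1$ shows that the upper limit of the supremum is at most $1$.

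For the converse, always draw and choose one standard Gaussian arm, with $\psi(\lambda)=\lambda^2/2$. The classical law of the iterated logarithm \cite{Durrett} says that $\limsup_t tD(t)/\log\log t=1$ almost surely. For $\epsilon>0$, the first $t\ge b$ at which this ratio exceeds $1-\epsilon$ is therefore a finite stopping time. At that time the left side of \eqref{eq:main} is at least $1-\epsilon$. \qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:B}

\subsection{The first bound}

Write $N$ and $D$ for the sample size and the loss at the time in question, and put $c:=\log(n_1/b)\ge0$. Splitting $D=\int_0^\infty\one\{D>a\}\dd a$ at $a=c/N$ gives
\[
D\le\frac cN+\int_0^\infty\one\{D>a,\ N\ge c/a\}\dd a.
\]
Since $N\ge b$, Lemma~\ref{lem:chernoff} applies with $m=\max(b,c/a)$, whether or not the time is a stopping time. Therefore
\[
\E D\le\frac c{n_1}+2\int_0^\infty e^{-\max(ab,\,c)}\dd a=\frac c{n_1}+\frac{2(c+1)e^{-c}}b=\frac{2+3c}{n_1}.
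\]

\subsection{The second bound}

Now let $N=N(\T)$ and $D=D(\T)$, and fix $a>0$. In the notation of Appendix~\ref{app:chernoff}, optional stopping for nonnegative supermartingales gives $\E[e^{aN}\one\{x(\T)\in H_\lambda\}]\le\E L_\T(\lambda)\le1$. Passing to $H_+$ and $H_-$ by monotone convergence, we obtain $\E[e^{aN}\one\{D>a\}]\le2$.

Suppose that $\pi(a):=\P(D>a)$ is positive, and let $\nu:=\E[N\mid D>a]$. Jensen's inequality, applied conditionally on $\{D>a\}$, gives
\[
\pi(a)\,e^{a\nu}\le2\qquad\text{and}\qquad\pi(a)\,\nu^{-r}\le n_r^{-r}.
\]
Eliminating $\nu$ yields $a\le g(\pi(a))/n_r$, where $g(u):=u^{-1/r}\log(2/u)$ is decreasing on $(0,1]$. Thus $0<u<\pi(a)$ implies $a\le g(u)/n_r$, and
\[
\E D=\int_0^1\!\!\int_0^\infty\one\{u<\pi(a)\}\dd a\dd u\le\frac1{n_r}\int_0^1g(u)\dd u.
\]
For $q\in(1,r)$, apply the inequality $\log y\le y^\eta/(e\eta)$ with $\eta:=(q-1)/r$. This gives
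\[
\int_0^1g(u)\dd u\le\frac{2^\eta}{e\eta}\int_0^1u^{-q/r}\dd u=\frac{2^{(q-1)/r}}e\,\frac{r^2}{(r-q)(q-1)}.
\]
The infimum of the right side over $q$ is $2^{-1/r}B_r$. \qed

\section{Proof of Proposition~\ref{prop:moments}}\label{app:C}

Let $\bar X_n$ be the averages of centered i.i.d.\ variables with $\E|X_1|^{2p}=\rho^p$. We use two classical facts. The averages form a reverse martingale, so Doob's inequality \cite{Durrett} gives
\[
\E\sup_{j\ge n}|\bar X_j|^{2p}\le\Bigl(\frac{2p}{2p-1}\Bigr)^{2p}\,\E|\bar X_n|^{2p}.
\]
Also, the Marcinkiewicz--Zygmund inequality \cite{MZ} gives $\E|\bar X_n|^{2p}\le c_p'\,\rho^pn^{-p}$. Here and below, the constants depend only on $p$.

Without changing the law of the data, we may generate the draws from each arm as successive terms of an i.i.d.\ sequence \cite[Section~4.6]{LS}. Then $x(t):=\widehat\mu(t)-\mu=\bar X_{N(t)}$. By the two facts with $n=\lceil m\rceil$, the variable $Z_m:=m\sup\{x(t)^2:t\le\T,\ N(t)\ge m\}$ satisfies $\E Z_m^p\le c_p''\rho^p$.

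Let $V:=\sup\{N(t)x(t)^2/\log N(t):t\le\T,\ N(t)\ge3\}$. As in Appendix~\ref{app:U}, the identity
\[
(Nx^2)^p=(3x^2)^p+p\int_3^N(mx^2)^p\,\frac{\mathrm{d}m}m
\qquad\text{yields}\qquad
V^p\le Z_3^p+p\int_3^\infty Z_m^p\,\frac{\mathrm{d}m}{m(\log m)^p}.
\]
Since $p>1$, taking expectations gives $(\E V_k^p)^{1/p}\le c_p\rho_k$ for every arm. Finally, by \eqref{eq:select} and H\"older's inequality,
\[
\E V_\kappa=\sum_kw_k\E V_k+\sum_kw_k\E[(R_k-1)V_k]
\le c_p\,\E\rho_\kappa+c_p\,(\E\rho_\kappa^p)^{1/p}I_q^{1/q}.
\]
The left side of \eqref{eq:claimed} is at most $\E V_\kappa$, which completes the proof. \qed

\end{document}
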